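\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}

\title[Distance between torsion and ground-state hot spots]{On the distance between the torsion and ground-state hot spots in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(P_\Omega\) and \(Q_\Omega\) be the maximum points of the torsion function and of the first Dirichlet eigenfunction of a bounded convex domain with diameter \(D\) and inradius \(r\). In the plane we prove that \(|P_\Omega-Q_\Omega|<D/2\), with no symmetry assumption. This confirms a conjecture of He, Li, Wu and Xie. We then show that the largest separation among planar convex domains with given \(D\) and \(r\) is
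\[
\frac D2-\frac8\pi\,r\log\frac Dr+O(r)\qquad\text{as }\frac rD\to0 .
\]
The constant \(1/2\) is special to the plane: in every dimension \(n\ge3\), the supremum of \(|P_\Omega-Q_\Omega|/D\) over convex domains equals \(1\).
\end{abstract}
\maketitle

\section{Introduction}

\noindent This paper determines how far the torsion hot spot of a convex domain can be from its ground-state hot spot. Sections~\ref{sec:localization} and~\ref{sec:diameter} show that in the plane the optimal bound is half the diameter. Section~\ref{sec:deficit} finds the next term of this bound for elongated domains, and Section~\ref{sec:higher}, which can be read on its own, settles all higher dimensions.

\subsection{Motivations and earlier results}
Let \(\Omega\subset\mathbb R^n\) be a bounded convex domain, with diameter \(D\) and inradius \(r\). Its torsion function \(u\) and its positive first Dirichlet eigenfunction \(\phi\) solve
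\[
-\Delta u=1,\qquad -\Delta\phi=\lambda_1(\Omega)\phi\quad\text{in }\Omega,
\qquad u=\phi=0\quad\text{on }\partial\Omega .
\]
The functions \(\sqrt u\) and \(\log\phi\) are concave \cite{makarlimanov,kennington,brascamplieb} and real analytic. Hence \(u\) and \(\phi\) have unique maximum points \(P_\Omega\) and \(Q_\Omega\), called the torsion hot spot and the ground-state hot spot.

In simple domains the two points nearly coincide, although Benson--Laugesen--Minion--Siudeja \cite{bensonlaugesen} found that they differ in the half disk and in the isosceles right triangle. Beck \cite[Proposition~2.4]{beck} then gave long convex quadrilaterals in which their distance is a fixed fraction of the diameter. This raises the problem of computing
\[
M_n:=\sup_{\Omega\subset\mathbb R^n\ \text{bounded and convex}}\frac{|P_\Omega-Q_\Omega|}{D}.
\]
He--Li--Wu--Xie \cite[Theorem~1.2]{hlwx} proved that the supremum is \(1/2\) among planar convex domains with a line of symmetry, and they conjectured that \(M_2=1/2\) \cite[Conjecture~1.3]{hlwx}. Their upper bound uses the \emph{heart} of Brasco--Magnanini--Salani \cite{bms,brascomagnanini}, a set defined by reflections which contains both hot spots. The heart of a symmetric domain is a segment of the axis. Without symmetry it is two-dimensional, and the hot spots may be displaced from each other in any direction.

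\subsection{Main result: the sharp bound without symmetry}
Our first theorem proves the conjecture, with an explicit margin.

\begin{theorem}\label{thm:main}
Every bounded convex planar domain satisfies
\begin{equation}\label{eq:main}
|P_\Omega-Q_\Omega|\le\frac D2-\frac{3r}{100}.
\end{equation}
Consequently \(M_2=1/2\), and the supremum is not attained.
\end{theorem}

The proof replaces the axis of symmetry by a direction adapted to the two points. Draw parallel chords through \(P_\Omega\) and \(Q_\Omega\). If one chord projects orthogonally into the other, a reflection shows that the domain is at least twice as long as the distance between the chords. We look for such a pair by rotating the chords, starting from the position perpendicular to \(P_\Omega Q_\Omega\). If none appears soon enough, the rotating chords force the domain to contain a disk of radius larger than \(r\).

The margin in \eqref{eq:main} is not optimal. The second theorem gives the true margin, up to a bounded multiple of the inradius. Let \(M_2(\varepsilon)\) be the supremum of \(|P_\Omega-Q_\Omega|/D\) over bounded convex planar domains with \(r/D=\varepsilon\).

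\begin{theorem}\label{thm:deficit}
As \(\varepsilon\downarrow0\),
\[
M_2(\varepsilon)=\frac12-\frac8\pi\,\varepsilon\log\frac1\varepsilon+O(\varepsilon).
\]
\end{theorem}

The constant \(8/\pi\) comes from a competition between the two equations. In a strip of width \(1\) and length \(L\) whose width decreases with a small slope \(\sigma\), the torsion hot spot stops at distance about \(\pi^{-1}\log(1/\sigma)\) from the wide end. The same slope moves the ground-state hot spot from the midpoint toward that end, by about \(\sigma L^4\). The best compromise is \(\sigma\approx L^{-4}\). Section~\ref{sec:deficit} shows that no convex domain does better, with the help of a theorem of Grieser--Jerison \cite{grieserjerison} that locates \(Q_\Omega\).

\subsection{Other results}
In higher dimensions the trivial bound \(|P_\Omega-Q_\Omega|<D\) cannot be improved.

\begin{theorem}\label{thm:higher}
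For every \(n\ge3\) one has \(M_n=1\). The supremum is approached by convex polytopes that are symmetric in \(n-1\) mutually orthogonal hyperplanes.
\end{theorem}

The cross sections of a planar tube are intervals, and both equations prefer the longest one. The cross sections of a tube in \(\mathbb R^n\) can change shape, so the two equations can prefer opposite ends.

\section{Localization of the two hot spots}
\label{sec:localization}

In Sections~\ref{sec:localization}--\ref{sec:deficit}, \(\Omega\) is a bounded convex planar domain, \(K=\overline\Omega\), \(P=P_\Omega\) and \(Q=Q_\Omega\). A \emph{chord} is a nonempty intersection of \(K\) with a line, and may be a single point. The two lemmas of this section are known, and we include their short proofs.

By the formula for the maximal folding function in \cite[Section~4]{bms}, the heart \(\mathcal H(K)\) can be described as follows. A point \(Z\in K\) belongs to \(\mathcal H(K)\) if, for every unit vector \(e\), some chord parallel to \(e\) has a midpoint \(X\) with \(X\cdot e\ge Z\cdot e\). We take this as the definition.

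\begin{lemma}[\cite{bms}]\label{lem:heart}
The points \(P\) and \(Q\) belong to \(\mathcal H(K)\).
\end{lemma}

\begin{proof}
Let \((v,Z)\) be \((u,P)\) or \((\phi,Q)\), and suppose that the condition fails for \(e\). The midpoints of the chords parallel to \(e\) form a compact arc, so there is \(t<Z\cdot e\) such that all of them satisfy \(X\cdot e<t\). The reflection \(\mathcal T\) in the line \(\{X\cdot e=t\}\) then maps \(\omega=\Omega\cap\{X\cdot e>t\}\) into \(\Omega\). The function \(w=v\circ\mathcal T-v\) is nonnegative on \(\partial\omega\). It is either harmonic or a solution of \(-\Delta w=\lambda_1(\Omega)w\), and \(\lambda_1(\omega)>\lambda_1(\Omega)\). By the maximum principle \(v(\mathcal TZ)\ge v(Z)\), which contradicts the uniqueness of the maximum point.
\end{proof}

The heart may touch the boundary, but the hot spots keep away from it. The following bounds appear in Magnanini--Poggesi \cite{magnaninipoggesi}.

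\begin{lemma}\label{lem:depth}
One has
\[
\dist(P,\partial\Omega)\ge\frac r{\sqrt2}>0.707\,r,
\qquad
\dist(Q,\partial\Omega)\ge\frac{\pi r}{2j_{0,1}}>0.653\,r,
\]
where \(j_{0,1}<2.405\) is the first positive zero of \(J_0\). Moreover, \(u\le\sqrt{2\max u}\,\dist(\cdot,\partial\Omega)\).
\end{lemma}

\begin{proof}
Let \(t\) denote the distance to an arbitrary supporting line of \(K\), and put \(\tau=\sqrt{2\max u}\). The maximum principle in \(\Omega\cap\{t<\tau\}\) gives \(u\le\tau t-t^2/2<\max u\) there. Hence \(t(P)\ge\tau\), and \(u\le\tau t\) in all of \(\Omega\). Comparison with an inscribed disk gives \(\max u\ge r^2/4\).

Next let \(\lambda=\lambda_1(\Omega)\) and \(\tau=\pi/(2\sqrt\lambda)\). The first eigenvalue of \(\Omega\cap\{t<\tau\}\) is at least \(\pi^2/\tau^2=4\lambda\). The maximum principle therefore gives \(\phi\le(\max\phi)\sin(\sqrt\lambda\,t)<\max\phi\) in this set. Hence \(t(Q)\ge\tau\), and it remains to use \(\lambda\le j_{0,1}^2/r^2\).
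\end{proof}

\section{The sharp diameter bound in planar convex domains}
\label{sec:diameter}

The arguments of this section are geometric. Fix two points \(A,B\) such that the closed disks of radius \(\rho>0\) centered at \(A\) and \(B\) lie in \(K\). For a unit vector \(e\), let \(e^\perp\) be its rotation by \(\pi/2\), and set
\[
I_e(A)=\{X\cdot e^\perp:X\in K,\ X\cdot e=A\cdot e\}.
\]
This interval is the projection of the chord through \(A\) perpendicular to \(e\). We call \(e\) a \emph{nesting direction} if one of the intervals \(I_e(A)\), \(I_e(B)\) contains the other. For points of the heart, such a direction forces the domain to be long.

\begin{lemma}\label{lem:nested}
Let \(A,B\in\mathcal H(K)\), let \(e\) be a nesting direction, and put \(t=|(A-B)\cdot e|\). After interchanging \(A\) and \(B\) if necessary, there is \(Z\in K\) with
\[
|Z-A|^2\ge4t^2+\rho^2 .
\]
In particular, \(D\ge\rho+\sqrt{4t^2+\rho^2}\).
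\end{lemma}

\begin{proof}
The case \(t=0\) is clear. Otherwise, label the points so that \(I_e(B)\subset I_e(A)\), and replace \(e\) by \(-e\) if necessary so that \((B-A)\cdot e=t\). Choose coordinates with \(A=(0,0)\) and \(e=(1,0)\). Since \(B\in\mathcal H(K)\), there is a horizontal chord with midpoint \((m,y)\), where \(m\ge t\).

We claim that \(y\in I_e(A)\). Suppose that \(y>y^+:=\max I_e(A)\). The segment from \((0,y^+)\) to \((m,y)\) lies in \(K\) and meets the line \(x=t\) above height \(y^+\). This contradicts \(I_e(B)\subset I_e(A)\). The case \(y<\min I_e(A)\) is excluded in the same way.

The chord therefore contains \((0,y)\), and its left endpoint is \((-\xi,y)\) with \(\xi\ge0\). This point is on \(\partial K\), so \(\xi^2+y^2\ge\rho^2\). The right endpoint \(Z=(2m+\xi,y)\) satisfies
\[
|Z|^2\ge4t^2+\xi^2+y^2\ge4t^2+\rho^2 .
\]
Finally, \(-\rho Z/|Z|\in K\), and so \(D\ge|Z|+\rho\).
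\end{proof}

To use this lemma we need a nesting direction close to that of \(B-A\). One exists whenever the inradius is not much larger than \(\rho\).

\begin{lemma}\label{lem:rotation}
If \(|A-B|\ge2\rho\) and \(r<1.54\,\rho\), there is a nesting direction \(e\) with
\[
|(A-B)\cdot e^\perp|\le1.08\,\rho .
\]
\end{lemma}

\begin{proof}
Normalize \(\rho=1\), \(A=(-d/2,0)\) and \(B=(d/2,0)\), where \(d\ge2\). Put
\[
e_\theta=(\cos\theta,\sin\theta),\qquad \nu_\theta=(-\sin\theta,\cos\theta),
\]
so that \((A-B)\cdot\nu_\theta=d\sin\theta\). Define \(0<\theta_2<\theta_1<\pi/2\) by
\[
d\sin\theta_1=1.08,\qquad d\sin\theta_2=0.7 .
\]
Suppose that no \(e_\theta\) with \(|\theta|\le\theta_1\) is nesting. We show that \(r\ge1.54\).

Write \(I_{e_\theta}(A)=[A^-,A^+]\) and \(I_{e_\theta}(B)=[B^-,B^+]\). The four endpoints are continuous in \(\theta\), because \(A\) and \(B\) are interior points. For \(|\theta|\le\theta_1\), the differences \(B^+-A^+\) and \(B^--A^-\) are nonzero and have the same sign. This sign is therefore constant, and after a reflection in the \(x\)-axis we may take it to be positive. For \(0\le\theta\le\theta_1\), the two unit disks then give
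\begin{align*}
B^+&>A^+\ge A\cdot\nu_\theta+1=B\cdot\nu_\theta+(1+d\sin\theta),\\
A^-&<B^-\le B\cdot\nu_\theta-1=A\cdot\nu_\theta-(1+d\sin\theta).
\end{align*}
Hence \(K\) contains the points
\[
X_\theta=B+(1+d\sin\theta)\nu_\theta,\qquad -X_\theta=A-(1+d\sin\theta)\nu_\theta .
\]

Let \(S\subset K\) be the convex hull of the two disks and the four points \(\pm X_{\theta_1}\), \(\pm X_{\theta_2}\). It is symmetric about the origin. It thus suffices to show that its support function is at least \(1.54\) at \(\nu_\alpha\) for every \(|\alpha|\le\pi/2\). If \(|\alpha|\ge\theta_1\), one of the disks gives the value \(1+\frac d2|\sin\alpha|\ge1.54\). For the remaining angles we use
\[
X_\theta\cdot\nu_\alpha=(1+d\sin\theta)\cos(\theta-\alpha)-\frac d2\sin\alpha .
\]
Since \(d\ge2\), we have \(\sin\theta_1\le0.54\), \(\sin\theta_2\le0.35\), \(\cos\theta_1>0.841\) and \(\cos\theta_2>0.936\). In particular \(\cos(\theta_1+\theta_2)>0.598\). Therefore
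\begin{align*}
X_{\theta_1}\cdot\nu_{\theta_1}&=1.54,
&X_{\theta_1}\cdot\nu_0&=2.08\cos\theta_1>1.74,\\
X_{\theta_2}\cdot\nu_0&=1.7\cos\theta_2>1.59,
&X_{\theta_2}\cdot\nu_{-\theta_1}&=1.7\cos(\theta_1+\theta_2)+0.54>1.55 .
\end{align*}
For a fixed \(X\), the set of unit vectors \(\nu\) with \(X\cdot\nu\ge1.54\) is an arc shorter than a half circle. Thus \(X_{\theta_1}\) covers \(0\le\alpha\le\theta_1\), and \(X_{\theta_2}\) covers \(-\theta_1\le\alpha\le0\). So \(S\) contains the disk of radius \(1.54\) about the origin, a contradiction.
\end{proof}

Together, the two lemmas bound the distance between deep points of the heart.

\begin{proposition}\label{prop:geometric}
Let \(A,B\in\mathcal H(K)\) be at distance at least \(\rho=0.65\,r\) from \(\partial K\). If \(|A-B|\ge2\rho\), then \(D\ge2|A-B|+\rho/2\).
\end{proposition}

\begin{proof}
Normalize \(\rho=1\) and put \(d=|A-B|\ge2\). Since \(r=1/0.65<1.54\), Lemma~\ref{lem:rotation} gives a nesting direction for which \(t^2\ge d^2-1.08^2\). Then
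\[
4t^2+1\ge4d^2-3.6656\ge4d^2-2d+\tfrac14=\bigl(2d-\tfrac12\bigr)^2,
\]
and Lemma~\ref{lem:nested} yields \(D\ge2d+\frac12\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(d=|P-Q|\). If \(d\ge1.3\,r\), Lemmas~\ref{lem:heart} and~\ref{lem:depth} allow us to apply Proposition~\ref{prop:geometric}, which gives \(D\ge2d+0.325\,r\). If \(d<1.3\,r\), the chord through \(P\) and \(Q\) and Lemma~\ref{lem:depth} give
\[
D\ge d+1.36\,r>2d+0.06\,r .
\]
This proves \eqref{eq:main}. The inequality \(M_2\ge1/2\) is due to \cite{hlwx}, and it also follows from Proposition~\ref{prop:example} below.
\end{proof}

\begin{remark}
The argument shows that any two points of \(\mathcal H(K)\) at distance at least \(0.65\,r\) from \(\partial K\) are less than \(D/2\) apart. It applies, for instance, to the centroid and to the incenter when the latter is unique. Both lie in the heart \cite{brascomagnanini}, and the centroid is at distance at least \(2r/3\) from the boundary. We have not decided whether the whole heart always has diameter at most \(D/2\).
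\end{remark}

\section{The sharp deficit in elongated domains}
\label{sec:deficit}

This section proves Theorem~\ref{thm:deficit}. The letters \(c,C\) denote positive absolute constants, which may change from line to line, and the constants in \(O(\cdot)\) are also absolute.

\subsection{Normalization and the one-dimensional model}
Rotate and dilate \(\Omega\) so that its shortest projection is the interval \((0,1)\) of the \(y\)-axis. We may then write
\begin{equation}\label{eq:normalized}
\Omega=\{(x,y):0<x<L,\ f_1(x)<y<f_2(x)\},\qquad h=f_2-f_1,
\end{equation}
where \(L\ge1\), \(f_1\) is convex and \(f_2\) is concave. All widths of \(K\) are at least \(1\), so \(K-K\) contains the unit disk, and in particular the vector \((0,1)\). Hence
\[
\{a\}\times[0,1]\subset K\qquad\text{for some }a\in[0,L].
\]
The vertical sections of \(\Omega\) increase up to \(x=a\) and decrease afterwards. The set \(K\) contains a triangle with this segment as base and with height at least \(L/2\), so \(L/(2L+6)\le r\le1/2\). Also \(L\le D\le L+1\). Thus \(r/D\to0\) exactly when \(L\to\infty\), and
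\begin{equation}\label{eq:conversion}
\frac D2-\frac8\pi\,r\log\frac Dr=\frac L2-\frac4\pi\log L+O(1).
\end{equation}
From now on \(L\) is large. We write \(p\) and \(q\) for the abscissae of \(P\) and \(Q\).

Let \(\psi>0\) be the first Dirichlet eigenfunction on \((0,L)\) of
\[
-\frac{d^2}{dx^2}+V,\qquad V=\frac{\pi^2}{h^2}-\pi^2\ge0 .
\]
Let \(\mu\) be its eigenvalue and \(x_1\) its maximum point. We use the following result, in which the constant \(-\pi^2\) in \(V\) plays no role.

\begin{theorem}[Grieser--Jerison \cite{grieserjerison}]\label{thm:GJ}
There is an absolute constant \(C\) such that \(|q-x_1|\le C\) for every convex domain normalized as in \eqref{eq:normalized}.
\end{theorem}

Since \(\psi'(x_1)=0\) and \(V\ge0\), we have \(\int_0^{x_1}\psi'^2\le\mu\int_0^{x_1}\psi^2\). The Poincar\'e inequality for functions vanishing at one endpoint gives \(x_1\ge\pi/(2\sqrt\mu)\), and therefore
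\begin{equation}\label{eq:q-lower}
q\ge\frac{\pi}{2\sqrt\mu}-C .
\end{equation}

\subsection{The upper bound}
Since \(4/\pi<2\), it is enough to consider domains with
\begin{equation}\label{eq:far}
|P-Q|\ge\frac L2-2\log L ,
\end{equation}
and we assume this throughout the subsection. We first find the approximate positions of the two points.

\begin{lemma}\label{lem:rough}
After the reflection \(x\mapsto L-x\) if necessary,
\[
p=O(\log L),\qquad a=O(\log L),\qquad x_1=\frac L2+O(\log L).
\]
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:rotation} and~\ref{lem:nested} with \(\{A,B\}=\{P,Q\}\) and \(\rho=0.65\,r\). They give \(Z\in K\) with \(|Z-A|\ge2|P-Q|-2\ge L-4\log L-2\). The abscissa of \(A\) is thus within \(O(\log L)\) of \(0\) or of \(L\), and we may assume the former.

Every horizontal chord meets the line \(x=a\), so the abscissa of its midpoint lies in \([a/2,(L+a)/2]\). The same then holds for every point of the heart; this is the enclosure used in \cite[Section~5]{hlwx}. Applied to \(A\), it gives \(a=O(\log L)\). Applied to \(B\), together with \eqref{eq:far}, it shows that \(B\) has abscissa \(L/2+O(\log L)\).

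By concavity of \(h\), we have \(V\le CL^{-2/3}\) on \((a,a+L^{1/3})\). A test function supported in this interval gives \(\mu\le CL^{-2/3}\), so \(q\ge cL^{1/3}\) by \eqref{eq:q-lower}. Hence \(A=P\) and \(B=Q\), and Theorem~\ref{thm:GJ} completes the proof.
\end{proof}

We measure the narrowing of the domain by
\[
\sigma_0=-h'(L/4),\qquad \sigma=\sigma_0+L^{-4},
\]
where \(h'\) is the right derivative. Concavity gives \(0\le\sigma_0\le C/L\), and
\begin{equation}\label{eq:slopes}
0\le f_1',\,-f_2'\le\sigma_0\quad\text{on }(a,L/4],
\qquad
V'\ge2\pi^2\sigma_0\quad\text{on }[L/4,L).
\end{equation}
The next lemma finds a point \(s\), well to the left of \(P\), beyond which the left end of the domain hardly affects the potential \(V\).

\begin{lemma}\label{lem:torsion}
There is \(s\in(0,p)\) such that
\[
p=s+\frac1\pi\log\frac1\sigma+O(1),
\qquad
\int_s^{\max\{s,a\}}V(x)(x-s)^2\,dx\le C .
\]
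\end{lemma}

\begin{proof}
\emph{Step 1: comparison with a half-infinite domain.}
Put \(x_0=\max\{a,p\}\) and \(h_0=h(x_0)\). By \eqref{eq:slopes}, \(h_0=1-O(L^{-1}\log L)\ge3/4\). Define
\[
\Sigma=\mathbb R\times\bigl(f_1(x_0),f_2(x_0)\bigr),
\qquad
\Omega_0=(\Omega\cap\Sigma)\cup\bigl(\Sigma\cap\{x>x_0\}\bigr).
\]
The domain \(\Omega_0\) is convex, and its vertical sections increase with \(x\). Let
\[
U=\tfrac12\bigl(y-f_1(x_0)\bigr)\bigl(f_2(x_0)-y\bigr),
\]
and let \(u_0\) be the bounded torsion function of \(\Omega_0\), extended by zero to \(\Sigma\). Then \(0\le u_0\le U\), and \(u_0\) is nondecreasing in \(x\) by domain monotonicity.

The function \(u-u_0\) is harmonic in \(G=\Omega\cap\Sigma\). We claim that \(|u-u_0|\le\sigma\cosh(x-x_0)\) on \(\partial G\). At a point of \(\Omega\cap\partial\Sigma\) we have \(x<x_0\) and \(u_0=0\). Since \(\max u\le1/8\), Lemma~\ref{lem:depth} and \eqref{eq:slopes} give \(u\le\dist(\cdot,\partial\Omega)\le\sigma(x_0-x)\) there. At the other points of \(\partial G\) we have \(u=0\), and there are three cases:
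\begin{itemize}
\item if \(x\le x_0\), then \(u_0=0\);
\item if \(x_0<x\le L/4\), then \(u_0\le\dist(\cdot,\partial\Sigma)\le\sigma(x-x_0)\);
\item if \(x>L/4\), then \(u_0\le1/8\le\sigma\cosh(x-x_0)\), because \(\sigma\ge L^{-4}\).
\end{itemize}
This proves the claim. Comparison with the harmonic function \(2\sigma\cosh(x-x_0)\cos(y-\frac12)\) now gives
\begin{equation}\label{eq:u-u0}
|u-u_0|\le2\sigma\cosh(x-x_0)\qquad\text{in }G .
\end{equation}
If \(x_0=p\), then \(P\in G\). If \(x_0=a\), then \(\Omega\subset\Omega_0\). In both cases the vertical section of \(\Omega\) through \(P\) lies in \(\Sigma\). Using Lemma~\ref{lem:depth} once more, we obtain
\begin{equation}\label{eq:at-P}
u(P)\le u_0(P)+2\sigma,\qquad \dist(P,\partial\Sigma)\ge c .
\end{equation}

\emph{Step 2: the effect of the left end at \(P\).}
Set \(E=U-u_0\). This function is bounded, nonnegative, nonincreasing in \(x\), and zero on \(\partial\Sigma\). It is harmonic in \(\Omega_0\). It is also superharmonic in \(\Sigma\), since \(E\le U\) with equality outside \(\Omega_0\). Put
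\[
k=\frac\pi{h_0},\qquad \chi(y)=\sin\bigl(k(y-f_1(x_0))\bigr),\qquad
J(x)=\int_{f_1(x_0)}^{f_2(x_0)}E(x,y)\chi(y)\,dy .
\]
Consider the bounded harmonic function in the half strip to the right of \(x\) that has the same boundary values as \(E\), and expand it in a sine series. Since \(|\sin m\theta|\le m\sin\theta\) on \([0,\pi]\) and \(\sum_{m\ge2}m^2e^{-(m-1)\pi}<1/2\), its value at \((x+t,y)\) for \(t\ge1\) lies between \(1/2\) and \(3/2\) times the first term \(2h_0^{-1}e^{-kt}\chi(y)J(x)\). This harmonic function is at most \(E\), and it equals \(E\) when \(x=x_0\). Hence, for \(t\ge1\),
\begin{equation}\label{eq:poisson}
E(x+t,y)\ge e^{-kt}\chi(y)J(x),\qquad E(x_0+t,y)\le4e^{-kt}J(x_0).
\end{equation}

Write \(P=(p,y_P)\). By \eqref{eq:at-P}, \(\chi(y_P)\ge c\). Monotonicity and \eqref{eq:poisson} give
\[
E(P)\ge E(x_0+1,y_P)\ge cJ(x_0).
\]
Let \(W\) be the point on the midline of \(\Sigma\) with abscissa \(x_0+T\). By \eqref{eq:poisson}, we can fix an absolute constant \(T\ge1\) such that \(E(W)\le E(P)/2\). For large \(L\) we have \(W\in G\). Moreover \(U(P)\le U(W)\) and \(u(P)\ge u(W)\). Thus \eqref{eq:u-u0} and \eqref{eq:at-P} yield
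\[
E(P)\le U(W)-u(W)+2\sigma\le E(W)+4\sigma\cosh T ,
\]
and consequently \(E(P)\le C\sigma\).

\emph{Step 3: the shape of the left end.}
Let \(\eta(x)\) be the length of the part of the section of \(\Sigma\) at \(x\) that lies outside \(\Omega_0\). The function \(\eta\) is nonincreasing, and \(\eta=h_0\) for \(x\le0\). This part of the section contains an interval of length \(\eta(x)/2\) adjacent to \(\partial\Sigma\). There \(E=U\), and both \(U\) and \(\chi\) are at least \(c\dist(\cdot,\partial\Sigma)\). Hence \(J(x)\ge c\,\eta(x)^3\).

For \(-1\le x\le p-1\) we have \(k(p-x)=\pi(p-x)+O(1)\). The first inequality in \eqref{eq:poisson}, evaluated at \(P\), therefore gives
\[
\eta(x)^3\le C_1\sigma e^{\pi(p-x)},\qquad -1\le x\le p-1,
\]
with an absolute constant \(C_1\). Define \(s\) by \(C_1\sigma e^{\pi(p-s)}=1/64\). Then \(s<p\), the formula for \(p\) holds, and
\[
\eta(x)\le\tfrac14e^{-\pi(x-s)/3},\qquad -1\le x\le p-1 .
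\]
Taking \(x=-1\) gives \(e^{\pi(1+s)/3}\ge3>e^{\pi/3}\), so \(s>0\). For \(x\ge p-1\) we have \(\eta(x)\le\eta(p-1)\le CL^{-1/3}\). Since \(h\ge h_0-\eta\) on \((0,x_0]\), it follows that
\[
1-h(x)\le\tfrac14e^{-(x-s)}+CL^{-1/3},\qquad s\le x\le a .
\]
In particular \(h\ge1/2\) and \(V\le C(1-h)\) on this interval. The integral in the statement is thus at most \(C+CL^{-1/3}\log^3L\le C\).
\end{proof}

We next show that the slope \(\sigma_0\) moves the ground-state hot spot to the left of the midpoint of \((s,L)\).

\begin{lemma}\label{lem:eigen}
With \(s\) as in Lemma~\ref{lem:torsion},
\[
x_1\le\frac{L+s}2-c\,\sigma_0L^4+C .
\]
\end{lemma}

\begin{proof}
Normalize \(\psi(x_1)=1\), and put
\[
\ell=L-x_1,\qquad \kappa=\frac{x_1-s}{\ell},\qquad g(t)=\psi(x_1+t)\quad(0\le t\le\ell).
\]
By Lemma~\ref{lem:rough}, \(\ell/L\to1/2\) and \(\kappa\to1\). Since \(g'(0)=0\) and \(g(\ell)=0\),
\begin{equation}\label{eq:right-half}
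\int_0^\ell\Bigl(g'^2+\bigl(V(x_1+t)-\mu\bigr)g^2\Bigr)dt=0 .
\end{equation}
The potential is nondecreasing on \((a,L)\). A test function supported in \((a,x_1)\) gives \(\mu\le V(x_1)+CL^{-2}\), so \(\mu-V(x_1+t)\le CL^{-2}\). As \(0\le g\le1\), the equation yields \(g''\ge-CL^{-2}\). Combining this with the endpoint values and \eqref{eq:right-half}, we get
\begin{equation}\label{eq:g-bounds}
g\ge\frac12\ \text{ on }[0,cL],\qquad g(t)\le\frac{C(\ell-t)}L,\qquad
\frac1\ell\le\int_0^\ell g'^2\,dt\le\frac CL .
\end{equation}

Consider the test function that vanishes on \([0,s]\), equals \(g(t)\) at \(x_1-\kappa t\), and equals \(\psi\) on \([x_1,L]\). Its Rayleigh quotient is at least \(\mu\). In view of \eqref{eq:right-half}, this means
\[
\int_0^\ell\Bigl(\kappa^{-2}g'^2+\bigl(V(x_1-\kappa t)-\mu\bigr)g^2\Bigr)dt\ge0 .
\]
Subtracting \eqref{eq:right-half} gives
\begin{equation}\label{eq:reflected}
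\int_0^\ell\bigl(V(x_1+t)-V(x_1-\kappa t)\bigr)g^2\,dt\le(\kappa^{-2}-1)\int_0^\ell g'^2\,dt .
\end{equation}
By \eqref{eq:slopes}, \(V(x_1+t)\ge V(x_1)+2\pi^2\sigma_0t\). At \(x=x_1-\kappa t\) we have \(g(t)\le C(x-s)/L\), and \(V(x)\le V(x_1)\) whenever \(x\ge a\). By \eqref{eq:g-bounds} and Lemma~\ref{lem:torsion}, the left side of \eqref{eq:reflected} is therefore at least
\[
c\,\sigma_0L^2-\frac C{L^2}\int_s^{\max\{s,a\}}V(x)(x-s)^2\,dx\ge c\,\sigma_0L^2-\frac C{L^2}.
\]
On the other hand, \(\kappa^{-2}-1=(L+s-2x_1)(L-s)/(x_1-s)^2\). So the right side of \eqref{eq:reflected} equals \(\beta L^{-2}(L+s-2x_1)\) for some \(\beta\in[c,C]\). Hence \(L+s-2x_1\ge c\,\sigma_0L^4-C\).
\end{proof}

Adding the two displacements gives a bound that no longer involves the slope.

\begin{proposition}\label{prop:upper}
For large \(L\), every domain normalized as in \eqref{eq:normalized} satisfies
\[
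|P-Q|\le\frac L2-\frac4\pi\log L+C .
\]
\end{proposition}

\begin{proof}
We may assume \eqref{eq:far}. Put \(\xi=\sigma L^4=\sigma_0L^4+1\). Theorem~\ref{thm:GJ} and Lemmas~\ref{lem:rough}--\ref{lem:eigen} give
\[
|P-Q|\le q-p+1\le\frac L2-\frac s2-\frac4\pi\log L+\Bigl(\frac1\pi\log\xi-c\,\xi\Bigr)+C .
\]
Here \(s>0\), and the expression in parentheses is bounded above.
\end{proof}

\subsection{Sharpness}
The lower bound comes from quadrilaterals of the type introduced by Beck \cite[Section~2]{beck}, with a shorter ramp and a smaller slope. The comparison with the torsion function of a wedge follows \cite[Sections~5 and~6]{hlwx}.

\begin{proposition}\label{prop:example}
Let \(\bar h(x)=1-L^{-4}(x-1)\). For large \(L\), the hot spots of
\[
\Omega_L=\bigl\{(x,y):0<x<L,\ 0<y<\min\{x,\bar h(x)\}\bigr\}
\]
satisfy
\[
q-p\ge\frac L2-\frac4\pi\log L-C .
\]
\end{proposition}

\begin{proof}
The closure of \(\Omega_L\) contains the triangle with vertices \((0,0)\), \((1,1)\), \((L,0)\), whose least width is \(1\). So \(\Omega_L\) is normalized as in \eqref{eq:normalized}. On \((1,L)\) we have \(V\le CL^{-3}\), and hence \(\mu\le\pi^2(L-1)^{-2}+CL^{-3}\). By \eqref{eq:q-lower}, \(q\ge L/2-C\).

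The function \(\Psi=\frac12y(\bar h(x)-y)\) satisfies \(-\Delta\Psi=1\). It vanishes on the two long sides, and \(0\le\Psi\le C\sin\pi y\) on the two short sides. By the maximum principle,
\[
0\le\Psi-u\le C\bigl(e^{-\pi x}+e^{-\pi(L-x)}\bigr)\sin\pi y\qquad\text{in }\Omega_L .
\]
With \(x_2=\frac4\pi\log L\), we obtain
\[
\frac{\bar h(p)^2}8\ge u(P)\ge u\Bigl(x_2,\frac{\bar h(x_2)}2\Bigr)\ge\frac{\bar h(x_2)^2}8-CL^{-4}.
\]
If \(p>x_2\), then \(\bar h(x_2)^2-\bar h(p)^2\ge L^{-4}(p-x_2)\). Thus \(p\le x_2+C\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
The upper bound follows from Proposition~\ref{prop:upper} and \eqref{eq:conversion}, after division by \(D\). The ratio \(r/D\) of \(\Omega_L\) is continuous in \(L\) and tends to zero, so it takes every sufficiently small value \(\varepsilon\). Proposition~\ref{prop:example} and \eqref{eq:conversion} then give the lower bound.
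\end{proof}

\section{Convex domains in higher dimensions}
\label{sec:higher}

Fix \(n\ge3\), and write points of \(\mathbb R^n\) as \((x,y,z_1,\dots,z_{n-2})\). Constants in this section may depend on \(n\). For a large parameter \(b\), set
\[
L=b^3,\qquad \alpha(x)=1-b^{-6}x,\qquad \beta(x)=b\Bigl(1+\frac xL\Bigr),
\]
and
\[
\Omega_b=\{0<x<L,\ |y|<\alpha(x),\ |z_j|<\beta(x)\text{ for }1\le j\le n-2\}.
\]
This convex polytope is symmetric in the hyperplanes \(y=0\) and \(z_j=0\), and \(D/L\to1\) as \(b\to\infty\). As \(x\) increases, the short side of its cross section shrinks slightly while the long sides double. The torsion function feels the long sides only through an exponentially small term, whereas they contribute a term of order \(b^{-2}\) to the first eigenvalue of the cross section.

\begin{proposition}\label{prop:tube}
For large \(b\), the first coordinates \(p\) and \(q\) of \(P_{\Omega_b}\) and \(Q_{\Omega_b}\) satisfy
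\[
p\le b+1,\qquad q\ge L-Cb^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the torsion hot spot.}
The function
\[
\Psi=\frac{\alpha(x)^2-y^2}{2(1-b^{-12})}
\]
satisfies \(-\Delta\Psi=1\) and \(0\le\Psi\le1\) in \(\Omega_b\), and it vanishes on the faces \(|y|=\alpha(x)\). Since \(2\cos1>1\), the maximum principle gives
\[
0\le\Psi-u\le2\cos y\,\Bigl(e^{-x}+e^{x-L}+\sum_{j=1}^{n-2}\frac{\cosh z_j}{\cosh b}\Bigr),
\]
the right side being harmonic. Comparing \(u(P_{\Omega_b})\) with \(u(b,0,\dots,0)\), we find \(\alpha(p)^2\ge\alpha(b)^2-Ce^{-b}\). Hence \(p\le b+Cb^6e^{-b}\le b+1\).

\emph{Step 2: the ground-state hot spot.}
Normalize \(\int\phi^2=1\), and put \(\Lambda_0=\frac{\pi^2}4\bigl(1+\frac{n-2}{4b^2}\bigr)\). The domain contains the box
\[
(L-b^2,L)\times(-1+b^{-3},1-b^{-3})\times(1-2b,2b-1)^{n-2},
\]
so \(\lambda_1(\Omega_b)\le\Lambda_0+Cb^{-3}\). The first eigenvalue of the cross section at \(x\) is
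\[
\Lambda(x)=\frac{\pi^2}4\Bigl(\frac1{\alpha(x)^2}+\frac{n-2}{\beta(x)^2}\Bigr)
\ge\Lambda_0+\frac c{b^2}\Bigl(1-\frac xL\Bigr).
\]
The Poincar\'e inequality on each cross section gives \(\int\Lambda\phi^2\le\lambda_1(\Omega_b)\), and therefore
\begin{equation}\label{eq:mass}
\int_{\Omega_b}\Bigl(1-\frac xL\Bigr)\phi^2\le\frac Cb .
\end{equation}
By log-concavity, \(\phi\bigl(\frac12(X+Q_{\Omega_b})\bigr)\ge\phi(X)\) for every \(X\in\Omega_b\). The set \(\frac12(\Omega_b+Q_{\Omega_b})\subset\Omega_b\) thus carries at least \(2^{-n}\) of the integral of \(\phi^2\). On this set \(1-x/L\ge\frac12(1-q/L)\). Hence \eqref{eq:mass} yields \(2^{-n-1}(1-q/L)\le C/b\), which is the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Clearly \(M_n\le1\). By Proposition~\ref{prop:tube}, \((q-p)/L\to1\) as \(b\to\infty\). Since \(D/L\to1\), we conclude that \(M_n=1\).
\end{proof}

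\end{document}
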